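\documentclass{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\large\bf A two-point proof of the logarithmic Sobolev inequalities for Witten Laplacian on $K$-super Perelman Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{minipage}{120mm}
{\bf Abstract}. S. Li and X.-D. Li characterized the $K$-super Perelman Ricci flows by the logarithmic Sobolev inequality for the heat semigroup, and also by its reversal. We give a short proof of their theorem on arbitrary complete manifolds with $C^2$-potentials. Both inequalities follow from one application of the maximum principle, which compares a Dirichlet solution at one point with a global solution at another. This requires no gradient estimate, Laplacian comparison theorem or stochastic calculus. One local barrier argument gives both converses. Stochastic completeness and Hamilton's Harnack inequality follow as corollaries.
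\end{minipage}

\section{Introduction}

\subsection{The logarithmic Sobolev inequalities}

Let $P_t$ be the heat semigroup of a complete Riemannian manifold. By the work of Bakry, \'Emery and Ledoux (see \cite{BL,BGLbook}), $Ric\geq 0$ is equivalent to each of the two inequalities
\[
t\,\frac{|\nabla P_tf|^2}{P_tf}\ \leq\ P_t(f\log f)-P_tf\log P_tf\ \leq\ t\,P_t\left(\frac{|\nabla f|^2}{f}\right).
\]
In \cite[Theorem 1.1]{LL14}, see also \cite{LL17}, S. Li and X.-D. Li extended this equivalence to the Witten Laplacian $L$ with time dependent metrics and potentials. From it they derived an extension of Hamilton's Harnack inequality \cite{H}.

Their proof uses semigroup interpolation. It rests on the Bochner formula and on the identity $\frac{d}{dr}P_{r,t}G_r=P_{r,t}(\partial_r-L)G_r$ for $G=|\nabla u|^2/u$. On a non-compact manifold this identity needs control of $G$ at infinity, which is not discussed in \cite{LL14}. The recent paper \cite{Li26} recalls the theorem under hypotheses that include bounded geometry and bounded drift. Cheng \cite{Ch} proves the equivalence on complete manifolds, even for variable curvature bounds. That proof uses the diffusion on the frame bundle, a stochastic derivative formula, and the It\^o formula for the distance and non-explosion results of \cite{KP}. Kopfer and Sturm \cite{KS2} treat metric measure spaces with $RCD$ time slices and additional regularity in time.

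\subsection{The two-point maximum principle}

Doubling the space variable is a classical way to estimate a solution without differentiating its equation; see Andrews and Clutterbuck \cite{AC} for manifolds. Andrews, Hauer and Slegers \cite{AHS} and Jeffres and X. Li \cite{JL} prove Harnack inequalities of Li--Yau type in this way, and recover the differential inequalities by letting the two points merge. The probabilistic counterpart is coupling, by which Arnaudon, Thalmaier and Wang \cite{ATW} proved dimension free Harnack inequalities. On super Ricci flows, the second variation computation behind these methods was used by McCann and Topping \cite{MT}.

\subsection{The purpose of this paper}

We give a simpler proof of \cite[Theorem 1.1]{LL14}, based on two observations.

First, in a two-point comparison the two solutions need not have the same domain. We take one to be a Dirichlet solution on a relatively compact domain. The distance penalty then keeps the other point in a compact set, and no analysis at infinity is needed.

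Second, a single comparison with a free exponent $p$ contains both inequalities: the reversal one appears as $p\uparrow1$ and the direct one as $p\downarrow1$. Its only geometric input is the first and second variation of energy.

The Bochner formula is used only in the converse, near one point. There the two inequalities are again treated together, without passing through Poincar\'e inequalities or differentiating the semigroup twice in time.

\subsection{Statement of main results}

Let $M$ be a connected $n$-manifold without boundary, let $(g(t),t\in[0,T])$ be a smooth family of complete metrics with distances $d_t$, and let $\phi\in C^{2,1}(M\times[0,T])$. No bounds are imposed on these data. Set
\[
L=\Delta_{g(t)}-\nabla\phi(t)\cdot\nabla,\qquad Ric(L)=Ric+\nabla^2\phi,\qquad
\mathcal R=\frac12\frac{\partial g}{\partial t}+Ric(L).
\]

We write $P_{s,t}$ for the heat semigroup of $L$, constructed as usual by exhaustion. Thus, for continuous $f\geq0$, $P_{s,t}f$ is the supremum of the values at time $t$ of the Dirichlet solutions of $\partial_tv=Lv$ on smooth domains $D\Subset M$, with $v(\cdot,s)\in C_0^\infty(D)$ and $0\leq v(\cdot,s)\leq f$. (If $M$ is compact, take $D=M$.) It is given by a positive kernel of mass at most $1$. If $\partial_tu=Lu$ has a non-negative solution on $M\times[s,t]$ with initial value $f$, we call $f$ {\it admissible}; then $P_{s,\cdot}f$ is the smallest such solution. Bounded functions are admissible.

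In the next statement, $\nabla f$ is measured in $g(s)$ and $\nabla P_{s,t}f$ in $g(t)$. For $K=0$ the constants are understood as limits.

\begin{theorem}[\cite{LL14}, Theorem 1.1]\label{main}
Let $K\in\mathbb R$. The following are equivalent.

$(i)$ The $K$-super Perelman Ricci flow inequality $\mathcal R\geq-Kg$ holds on $M\times[0,T]$.

$(ii)$ For all $0\leq s<t\leq T$ and all positive admissible $f\in C^1(M)$,
\[
P_{s,t}(f\log f)-P_{s,t}f\log P_{s,t}f\leq\frac{e^{2K(t-s)}-1}{2K}\,P_{s,t}\left(\frac{|\nabla f|^2}{f}\right).
\]

$(iii)$ For all such $s$, $t$ and $f$,
\[
\frac{|\nabla P_{s,t}f|^2}{P_{s,t}f}\leq\frac{2K}{1-e^{-2K(t-s)}}\big(P_{s,t}(f\log f)-P_{s,t}f\log P_{s,t}f\big).
\]
\end{theorem}

Here $f$ may be unbounded, and the right hand sides may equal $+\infty$. As a consequence we recover \cite[Theorem 1.2]{LL14}.

\begin{corollary}\label{ham}
Suppose that $\mathcal R\geq-Kg$ with $K\geq0$. Then $P_{s,t}1=1$, and every solution of $\partial_tu=Lu$ on $M\times(0,T]$ with $0<u\leq A$ satisfies
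\[
\frac{|\nabla u|^2}{u^2}\leq\frac{2K}{1-e^{-2Kt}}\log\frac Au\leq\left(\frac1t+2K\right)\log\frac Au .
\]
\end{corollary}

The comparison behind these results is the following. We abbreviate $P_t=P_{0,t}$.

\begin{theorem}\label{two}
Suppose that $\mathcal R\geq0$. Let $p>0$, $t\in(0,T]$ and
\[
\lambda(r)=\lambda_0+(1-p)r,\qquad\text{where }\lambda_0\geq0\text{ and }\lambda(t)>0.
\]
Let $h,f$ be positive continuous functions, with $f$ admissible, such that
\begin{equation}\label{hyp}
h(x)\leq f(y)\exp\frac{d_0^2(x,y)}{4\lambda_0},\qquad\forall x,y\in M.
\end{equation}
When $\lambda_0=0$, this is to mean $h\leq f$. Then
\begin{equation}\label{concl}
\big(P_th^p(x)\big)^{1/p}\leq P_tf(y)\exp\frac{d_t^2(x,y)}{4\lambda(t)},\qquad\forall x,y\in M.
\end{equation}
\end{theorem}

The cases of (\ref{concl}) that we need are known for fixed metrics. For $\lambda_0=0$ it is Wang's Harnack inequality \cite{W}, which is known to imply the reversal logarithmic Sobolev inequality \cite{KS2}. For $p>1$ and $x=y$ it is the local form \cite{BBG} of the hypercontractivity of Hamilton--Jacobi equations, whose link with the logarithmic Sobolev inequality is due to Bobkov, Gentil and Ledoux \cite{BoGL}. See also the Hopf--Lax commutation in \cite{BGL}. These works obtain such estimates from gradient bounds or logarithmic Sobolev inequalities. Our contribution is the direct, common proof, which lets us argue in the opposite order.

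Section 2 reduces Theorem \ref{main} to $K=0$ and proves Theorem \ref{two}. Section 3 proves Theorem \ref{main} and Corollary \ref{ham}. The $W$-entropy formulas and Li--Yau estimates of \cite{LL14} are separate results and are not considered here.

\section{The two-point inequality for Witten Laplacian}

\subsection{Reduction to $K=0$}

We use the standard rescaling, cf. \cite[Theorem 1.11]{KS1}. Fix $s\in[0,T)$ and put
\[
\tilde t=\frac{e^{2K(t-s)}-1}{2K},\qquad\tilde g(\tilde t)=e^{2K(t-s)}g(t),\qquad\tilde\phi(\tilde t)=\phi(t).
\]
Then $\partial_{\tilde t}-\tilde L=e^{-2K(t-s)}(\partial_t-L)$, so that $\tilde P_{\tilde t}=P_{s,t}$. Moreover $\tilde{\mathcal R}=\mathcal R+Kg$, $\tilde g(0)=g(s)$, and
\[
\tilde t\,|\nabla u|^2_{\tilde g}=\frac{1-e^{-2K(t-s)}}{2K}\,|\nabla u|_g^2 .
\]
Hence we may take $K=0$ and $s=0$. With $u=P_tf$ and ${\rm Ent}_tf=P_t(f\log f)-u\log u$, the inequalities in $(ii)$ and $(iii)$ become
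\begin{align}
{\rm Ent}_tf&\leq t\,P_t\big(|\nabla f|^2/f\big),\label{LSI}\\
t\,|\nabla u|^2/u&\leq{\rm Ent}_tf.\label{RLSI}
\end{align}
We must show that $\mathcal R\geq0$ implies both, and that each of them implies $\mathcal R\geq0$ at time $0$. Since $s<T$ is arbitrary and $\mathcal R$ is continuous, this will prove Theorem \ref{main}.

\subsection{The maximum principle argument}

Completeness enters through the following fact: $d_r(x,y)$ is jointly continuous, and for $C$ compact and $R>0$,
\begin{equation}\label{proper}
\{(x,y,r):x\in C,\ r\in[0,T],\ d_r(x,y)\leq R\}\quad\text{is compact.}
\end{equation}
Indeed, the closed $2R$-neighbourhood $N$ of $C$ for $g(r_0)$ is compact, and $g(r)\to g(r_0)$ uniformly on $N$ as $r\to r_0$. So for $r$ near $r_0$, a path from $C$ of $g(r)$-length at most $R$ stays in $N$, and the ratio of its lengths in the two metrics tends to $1$ uniformly.

\medskip

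{\it Proof of Theorem \ref{two}}. Let $v$ be a Dirichlet solution on a domain $D\Subset M$ with $0\leq v(\cdot,0)\leq h^p$, and let $\delta>0$. Put
\[
V=\frac1p\log v,\qquad W=\log(P_rf+\delta).
\]
Wherever $v>0$ we have
\begin{equation}\label{HJ}
\partial_rV=LV+p|\nabla V|^2,\qquad\partial_rW=LW+|\nabla W|^2.
\end{equation}
It is enough to prove that
\[
\Phi(x,y,r)=V(x,r)-W(y,r)-\frac{d_r^2(x,y)}{4\lambda(r)}-\delta r\leq0
\]
on $\overline D\times M\times[0,t]$, for then (\ref{concl}) follows by letting $\delta\to0$ and taking the supremum over $v$. If $\lambda_0=0$, we read the quotient at $r=0$ as $0$ on the diagonal and $+\infty$ off it. In all cases $\Phi$ is upper semicontinuous, with values in $[-\infty,\infty)$.

Suppose that $\Phi$ is positive somewhere. Since $V$ is bounded above and $W\geq\log\delta$, the distance $d_r(x,y)$ is bounded on $\{\Phi\geq0\}$. By (\ref{proper}), $\Phi$ attains a positive maximum at some $(x,y,r)$. There $v(x,r)>0$, so $x\in D$, and $r>0$ by (\ref{hyp}).

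For a path $\gamma:[0,1]\to M$, let $E_r(\gamma)=\int_0^1|\dot\gamma|^2_{g(r)}$. This energy is at least the squared distance between the endpoints, with equality for minimizing geodesics. Therefore, if $\gamma$ is a minimizing $g(r)$-geodesic from $y$ to $x$, the pair $(\gamma,r)$ maximizes
\[
\Psi(\gamma,r)=V(\gamma(1),r)-W(\gamma(0),r)-\frac{E_r(\gamma)}{4\lambda(r)}-\delta r
\]
among all paths ending in $D$ and all times in $(0,t]$. The cut locus and the case $x=y$ thus need no special treatment. Write $\lambda=\lambda(r)$ and $E=E_r(\gamma)=|\dot\gamma|^2$.

The first variation of $\Psi$ in $\gamma$ vanishes, so
\begin{equation}\label{first}
\nabla V(x)=\frac{\dot\gamma(1)}{2\lambda},\qquad\nabla W(y)=\frac{\dot\gamma(0)}{2\lambda}.
\end{equation}
In particular $|\nabla V(x)|^2=|\nabla W(y)|^2=E/(4\lambda^2)$.

Let $e_1,\ldots,e_n$ be a parallel orthonormal frame along $\gamma$. The second variations of $E_r$ along the families $\exp_\gamma(\varepsilon e_i)$ add up to $-2\int_0^1Ric(\dot\gamma,\dot\gamma)$. Those of $\Psi$ are non-positive, so
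\[
\Delta V(x)-\Delta W(y)\leq-\frac1{2\lambda}\int_0^1Ric(\dot\gamma,\dot\gamma).
\]
By (\ref{first}), $\nabla\phi\cdot\nabla V(x)-\nabla\phi\cdot\nabla W(y)=\frac1{2\lambda}\int_0^1\nabla^2\phi(\dot\gamma,\dot\gamma)$. Subtracting gives
\begin{equation}\label{second}
LV(x)-LW(y)\leq-\frac1{2\lambda}\int_0^1Ric(L)(\dot\gamma,\dot\gamma).
\end{equation}

Finally, the left derivative of $\Psi$ in $r$ is non-negative. By (\ref{HJ}), (\ref{first}), (\ref{second}) and $\lambda'=1-p$,
\begin{align*}
0&\leq LV(x)-LW(y)+(p-1+\lambda')\frac{E}{4\lambda^2}-\frac1{4\lambda}\int_0^1\partial_rg(\dot\gamma,\dot\gamma)-\delta\\
&\leq-\frac1{2\lambda}\int_0^1\mathcal R(\dot\gamma,\dot\gamma)-\delta<0,
\end{align*}
a contradiction. \hfill$\square$

\section{Log-Sobolev inequalities and Harnack inequality for Witten Laplacian}

In Sections 3.1 and 3.2 we assume $\mathcal R\geq0$, fix $(x,t)$, and write $u=P_tf$.

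\subsection{The reversal logarithmic Sobolev inequality}

{\it Proof of (\ref{RLSI})}. We may assume that $P_t(f\log f)(x)<\infty$. Apply Theorem \ref{two} with
\[
h=f,\qquad p=1-\varepsilon,\qquad\lambda(r)=\varepsilon r,\qquad y=\exp_x(-2\varepsilon t\xi),
\]
where $\xi=\nabla\log u(x)$ and the exponential map is that of $g(t)$. As $\varepsilon\downarrow0$,
\[
\log u(y)+\frac{d_t^2(x,y)}{4\varepsilon t}\leq\log u(x)-\varepsilon t|\xi|^2+o(\varepsilon).
\]
Since $f^{1-\varepsilon}\geq f-\varepsilon f\log f$, inequality (\ref{concl}) gives, at $x$,
\[
u-\varepsilon P_t(f\log f)\leq P_tf^{1-\varepsilon}\leq u-\varepsilon u\big(\log u+t|\xi|^2\big)+o(\varepsilon).
\]
Comparing the terms of order $\varepsilon$ proves (\ref{RLSI}). \hfill$\square$

\subsection{The logarithmic Sobolev inequality}

{\it Proof of (\ref{LSI})}. Suppose first that $f$ is constant outside a compact set. Then $b=|\nabla\log f|$ is bounded and uniformly continuous for $g(0)$. Fix $\sigma>t$, and let $\omega_\varepsilon$ be the modulus of continuity of $b$ at the scale $4\varepsilon\sigma\max b$, so that $\omega_\varepsilon\to0$ as $\varepsilon\downarrow0$. For all $y,z\in M$, with $d=d_0(y,z)$,
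\[
\log f(z)-\log f(y)-\frac{d^2}{4\varepsilon\sigma}\leq\varepsilon\sigma\big(b(z)+\omega_\varepsilon\big)^2.
\]
Indeed, the left side is non-positive if $d\geq4\varepsilon\sigma\max b$. Otherwise it is at most $(b(z)+\omega_\varepsilon)d-d^2/(4\varepsilon\sigma)$, and we maximize in $d$. Thus Theorem \ref{two} applies with
\[
h=fe^{-\varepsilon\sigma(b+\omega_\varepsilon)^2},\qquad p=1+\varepsilon,\qquad\lambda(r)=\varepsilon(\sigma-r).
\]
Taking $y=x$ in (\ref{concl}) and using $e^a\geq1+a$, we obtain
\[
u+\varepsilon P_t\Big(f\log f-(1+\varepsilon)\sigma f(b+\omega_\varepsilon)^2\Big)\leq P_th^{1+\varepsilon}\leq u^{1+\varepsilon}.
\]
Subtract $u$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$ and then $\sigma\downarrow t$. This gives (\ref{LSI}).

For general $f$, we may assume that $P_t(|\nabla f|^2/f)(x)<\infty$. By completeness of $g(0)$, there are $\eta_j\in C_0^\infty(M,[0,1])$ with $\eta_j\to1$ pointwise and $|\nabla\eta_j|\leq1/j$. The functions $f_j=\eta_j^2f+1/j$ satisfy (\ref{LSI}), converge pointwise to $f$, and obey
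\[
f_j\leq f+1,\qquad\frac{|\nabla f_j|^2}{f_j}\leq\left(\frac{|\nabla f|}{\sqrt f}+\frac2j\sqrt f\right)^2.
\]
Apply dominated convergence to $f_j$ and to the last expression, and Fatou's lemma to $f_j\log f_j\geq-1/e$. This proves (\ref{LSI}) for $f$. \hfill$\square$

\subsection{From either inequality to the super Perelman Ricci flow}

Let $\Box=\partial_t-L$. Let $f$ be smooth, positive and constant outside a compact set, and put $u=P_tf$, $\ell=\log u$ and $I=u|\nabla\ell|^2$. From $\Box\ell=|\nabla\ell|^2$ and the Bochner formula,
\[
\Box|\nabla\ell|^2=2\nabla\ell\cdot\nabla|\nabla\ell|^2-2|\nabla^2\ell|^2-2\mathcal R(\nabla\ell,\nabla\ell).
\]
The chain and product rules then give the familiar identities
\begin{equation}\label{boch}
\Box(u\log u)=-I,\qquad\Box I=-2u\big(|\nabla^2\ell|^2+\mathcal R(\nabla\ell,\nabla\ell)\big).
\end{equation}

For smooth $\phi$, everything below is classical. For $\phi\in C^{2,1}$ we use three standard local facts \cite[Chapters IV and VII]{Lieb}. By the Schauder estimates, $u$, $\nabla u$ and $\nabla^2u$ are continuous up to $t=0$. As the coefficients of $L$ are $C^1$ in space, difference quotients and the $L^q$ estimates give $\nabla u\in W^{2,1}_{q,\rm loc}$ for $t>0$ and all $q<\infty$, so (\ref{boch}) holds almost everywhere. Lastly, the weak maximum principle on a compact cylinder holds for continuous supersolutions of class $W^{2,1}_{n+1,\rm loc}$.

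\medskip

{\it End of the proof of Theorem \ref{main}}. Suppose that $\mathcal R(\xi,\xi)<0$ at time $0$ for some $\xi\in T_oM$. We show that (\ref{LSI}) and (\ref{RLSI}) both fail. As in the static case, choose $f$ as above with $\nabla\log f(o)=\xi$ and $\nabla^2\log f(o)=0$. By (\ref{boch}) and continuity, there are $c,\tau_0>0$ and a small coordinate ball $B=\{|x|<1\}$ centred at $o$ such that $\Box I\geq c$ on $B\times(0,\tau_0]$.

Let $0<\tau\leq\tau_0$, let $a(t)$ be either $t$ or $\tau-t$, and set
\[
G=aI+a'u\log u,\qquad G_0=G(\cdot,0),\qquad H=G-P_tG_0-c\int_0^ta .
\]
By (\ref{boch}), $\Box G=a\Box I\geq ca$ on $B\times(0,\tau]$. Thus $\Box H\geq0$ there, and $H(\cdot,0)=0$. Also $|H|\leq C$ on $\overline B\times[0,\tau]$, with $C$ independent of $\tau$.

Let $z=|x|^2+\beta t$. Since $L|x|^2$ is bounded on $B\times[0,\tau_0]$ and $|\nabla z|^2$ is bounded by a multiple of $z$, we can fix $\beta>0$ so large that
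\[
\Box z^3=3z^2\big(\beta-L|x|^2\big)-6z|\nabla z|^2\geq0.
\]
On $\partial B$ we have $z\geq1$, so the maximum principle gives $H+Cz^3\geq0$. At $(o,\tau)$ this reads
\[
G(o,\tau)-P_\tau G_0(o)\geq\frac c2\tau^2-C\beta^3\tau^3,
\]
which is positive for small $\tau$. For $a=t$ and $a=\tau-t$, the left side equals respectively
\[
\tau\frac{|\nabla u|^2}{u}-{\rm Ent}_\tau f\qquad\text{and}\qquad{\rm Ent}_\tau f-\tau P_\tau\left(\frac{|\nabla f|^2}{f}\right),
\]
evaluated at $o$. Hence both (\ref{RLSI}) and (\ref{LSI}) fail, and Theorem \ref{main} is proved. \hfill$\square$

\subsection{Hamilton's Harnack inequality}

{\it Proof of Corollary \ref{ham}}. After the rescaling of Section 2.1, apply Theorem \ref{two} with $p=1$ and $h=f=1$, and let $\lambda_0\to\infty$. This shows that $P_{s,t}1$ is constant in space. By the heat equation it is constant in time, so $P_{s,t}1=1$.

Let $s>0$ and $f=u(\cdot,s)$. Minimality gives $P_{s,t}f\leq u$ and $A-P_{s,t}f=P_{s,t}(A-f)\leq A-u$, whence $u=P_{s,t}f$. We now argue as in \cite{LL14}. Insert $P_{s,t}(f\log f)\leq u\log A$ in $(iii)$ and let $s\downarrow0$ to get the first inequality. The second follows from $a/(1-e^{-a})\leq1+a$ for $a>0$. \hfill$\square$

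\end{document}
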